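\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\smt}{\mathrm{smt}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\lca}{\mathtt{lca}}

\title{Linear-Time Approximation Schemes in Subspaces of Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Cygan, Kowalik, Mucha, Pilipczuk and Sankowski showed that an $n$-point doubling metric can be stored in $O(n\log n)$ space so that a $(2+\eps)$-approximate Steiner tree of any $k$ query points is found in $O(k(\log k+\log\log n))$ time. We make all three parameters optimal. Our structure takes $O(n)$ space and returns a $(1+\eps)$-approximate Steiner tree in $O(k)$ deterministic worst-case time. The optimum may use Steiner points anywhere in the metric. The same bounds hold for {\sc Steiner Forest} and {\sc TSP}.
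\end{abstract}

\section{Introduction}

\paragraph{Motivation}
When one large network serves many small groups of users, it makes sense to process the network once and then connect each group in time that depends only on the size of the group. Cygan et al.~\cite{source} formalized this setting and named three measures of a solution: space, query time and approximation ratio. We show that in doubling metrics all three can be optimal at once.

\paragraph{The Model}
A metric $(V,d)$ with $n$ points and doubling constant $\lambda$ is preprocessed in polynomial time. Afterwards only the data structure is available. A {\sc Steiner Tree} or {\sc TSP} query is a set of $k$ points, and a {\sc Steiner Forest} query is a set of $k$ pairs. The answer is a list of edges between points of $V$.

We use a word RAM with $\Theta(\log n)$-bit words. The input distances have $n^{O(1)}$ bits, so the aspect ratio may be exponential. Space is counted in words and includes working memory. As in~\cite{source}, $\lambda$ and $\eps$ are fixed, and $O(\cdot)$ hides the dependence on them.

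\paragraph{Our Results}

\begin{theorem}\label{thm:main}
For all fixed $\lambda$ and $\eps>0$, an $n$-point metric with doubling constant $\lambda$ can be preprocessed in polynomial time into a structure of size $O(n)$ that answers {\sc Steiner Tree}, {\sc Steiner Forest} and {\sc TSP} queries of size $k$ with ratio $1+\eps$, deterministically, in worst-case time $O(k)$.
\end{theorem}

\begin{center}
\begin{tabular}{l|c|c|c}
 & space & query time & ratio\\\hline
\cite{source}, tree and tour & $O(n\log n)$ & $O(k(\log k+\log\log n))$ & $2+\eps$\\
\cite{source}, forest & $O(n\log n)$ & $O(k(\log^2k+\log\log n))$ & $2+\eps$\\
\cite{FL,Han,FW2} combined, tree and tour & $O(n)$ & $O(k\log\log k)$ & $2+\eps$\\
Theorem~\ref{thm:main}, all three problems & $O(n)$ & $O(k)$ & $1+\eps$
\end{tabular}
\end{center}

Section~\ref{sec:lower} shows that none of the three bounds can be improved. The hidden constants are very large, and we do not optimize them. We do not treat the facility location, clustering or dynamic problems of~\cite{source}.

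The structure of~\cite{source} extracts the subtree of a hierarchy induced by the query. When the hierarchy is a caterpillar this sorts $k$ integers from $\{1,\dots,n\}$, which is not known to be possible in $O(k)$ time. We extract only $O(\log k)$ consecutive levels, and radix sort suffices for that. From such extracts we estimate the optimum $\OPT$ and adopt a unit of length of order $\eps\OPT/k$. Every later step runs in time proportional to the \emph{length} of what it handles, which is $O(k)$ units.

\paragraph{Related Work}
\begin{itemize}
\item Distance oracles and tree covers. Doubling metrics have linear-size approximate distance oracles~\cite{HM}. Filtser and Le~\cite{FL} constructed the ultrametric covers that we use, and derived locality-sensitive orderings from them. Sorting a query in these orderings and taking a minimum spanning tree gives the third row of the table, or $O(k\sqrt{\log\log k})$ expected time by~\cite{HT}. Clustering queries after preprocessing are studied in~\cite{KK}.
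\item Approximation schemes. The closest work is that of Bartal and Gottlieb~\cite{BG}. On $N$-point doubling inputs their schemes take $N\log^{O(1)}N$ time for {\sc Steiner Tree} and $N2^{O((\log\log N)^2)}$ time for {\sc Steiner Forest}. They also proved that a light set of Steiner points suffices, and they find one in $O(k\log n)$ time. Gottlieb~\cite{Got} gave a near-linear scheme for {\sc TSP}.
\item Linear-time algorithms. In Euclidean space, Chan~\cite{Chan} exploited radix sort for polynomial aspect ratio, and Bartal and Gottlieb~\cite{BG13} gave a randomized linear-time scheme for {\sc TSP}.
\item Planar graphs. Our overall plan is to split the demands, build a light graph, contract it to bounded treewidth and run a dynamic program. This plan is due to Klein~\cite{Klein} and Bateni, Hajiaghayi and Marx~\cite{BHM}; see also~\cite{EKM}. Our contribution is to carry out each step in $O(k)$ time, without exact distances.
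\end{itemize}
Other borrowed ideas are credited where they are used.

\section{Partition trees}\label{sec:trees}

Assume $\eps\le1/10$ and put $\eta=\eps/100$. We obtain ratio $1+21\eps$, which suffices. We often use the packing bound: a ball of radius $2^sa$ contains at most $\lambda^{O(s+1)}$ points at pairwise distance at least $a$. By $\MST(X)$ and $\smt(X)$ we denote the lengths of a minimum spanning tree and a minimum Steiner tree of $X$ in $(V,d)$.

\subsection{The trees and the information stored in them}

Filtser and Le~\cite{FL} construct, for every sufficiently small fixed $\xi>0$, a family of $O(1)$ rooted trees of degree $O(1)$ with leaf set $V$ and with the following properties. Nodes carry labels $\Gamma$, leaves have label $0$, and the label of a child is at most $\xi$ times that of its parent. Moreover
\[w(x,y)=\min_T\Gamma(\lca_T(x,y))\]
lies between $d(x,y)$ and $(1+\xi)d(x,y)$. We take $\xi\le\eta/3$, suppress nodes with one child, and round the labels up to $O(1)$ significant bits. Then $d\le w\le(1+\eta)d$, and labels at least double from child to parent. The value $w(x,y)$ is computed in $O(1)$ time using $O(n)$ space~\cite{LCA}. Note that $w$ need not be a metric.

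Graphs on subsets of $V$ carry the weights $w$, and $d_G$ is the shortest path metric of $G$. A set is \emph{$t$-separated} if $w(x,y)>t$ for all distinct $x,y$ in it. Once a power of two is chosen as the unit of length, all weights above $1$ are integer multiples of a fixed constant.

The \emph{level} of an inner node is $\lceil\log_2\Gamma\rceil$, and leaves have level $-\infty$. A \emph{$j$-cell} is the leaf set of a maximal node of level at most $j$. Thus $w(x,y)\le2^j$ if and only if $x$ and $y$ share a $j$-cell in some tree.

Number the children of each node $0,1,\dots$, giving $0$ to a child with the most leaves. If a leaf $x$ has an ancestor of level $i$, its \emph{$i$-th digit} is the number of the child of that ancestor leading to $x$. Otherwise the digit is $0$. Two leaves share a $j$-cell exactly when their digits above $j$ agree.

\begin{lemma}\label{lem:cell}
With $O(n)$ additional space, given a tree, a point $x$ and any integer $j$, one can find in $O(1)$ time the digits $j+1,\dots,j+\lceil\log_2n\rceil$ of $x$ and a name in $\{0,\dots,n\}$ for its $j$-cell. Distinct $j$-cells of the tree have distinct names.
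\end{lemma}

\begin{proof}
Call a tree edge \emph{light} if it leads to a child with a nonzero number, and give it the level of its upper end. There are $n-1$ light edges, at most $\log_2n$ of them on any root path. Let $e$ be the lowest light edge of level above $j$ on the root path of $x$. If there is none, the name and the digits are zero. Otherwise the cell determines $e$, and $e$ determines all digits above $j$, so $e$ serves as the name. We store with $e$ the $\lceil\log_2n\rceil$ digits from its level upwards, and one shift gives the requested digits.

It remains to find $e$. List the leaves in depth-first order, visiting children by number, and cut the list into blocks of $\lceil\log_2n\rceil$ leaves. The root path of a leaf has just one light edge that is absent from the root path of the previous leaf. Hence a block uses $O(\log n)$ light edges. We sort them by level and store the levels in a fusion tree~\cite{FW1}, which for $O(\log n)$ keys has linear size and constant search time. Each leaf stores a bit mask of the edges it uses. A search for $j$ and a least-significant-bit operation give $e$.\qed
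\end{proof}

Borchers and Du~\cite{BD} proved that there is $r=r(\eps)$ such that every terminal set $S$ has a family of subsets $Q$ of size at most $r$ which forms a connected hypergraph on $S$ and satisfies $\sum_Q\smt(Q)\le(1+\eps)\smt(S)$. For each inner node $A$, consider the points within distance $r\Gamma(A)$ of its leaves. We store a maximal subset $\mathtt{near}(A)$ of them with pairwise distances above $\eps\Gamma(A)/r$. It has $O(1)$ points. This completes the data structure, whose size is $O(n)$.

\subsection{Fast extraction of nets and subtrees}

We group points by cell using working arrays indexed by names. The entries used are cleared afterwards.

\begin{lemma}\label{lem:net}
Given a list $X$ and an integer $j$, in $O(|X|)$ time one can find a $2^j$-separated set $N\subseteq X$, called a \emph{$j$-net}, and for each $x\in X$ a \emph{parent} $y\in N$ with $w(x,y)\le2^j$. A $2^j$-separated prefix of $X$ is kept in $N$. For $s\ge1$, all pairs of $N$ with $w\le2^{j+s}$ can be listed in $2^{O(s)}|N|$ time.
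\end{lemma}

\begin{proof}
Scan $X$ and keep a point, as its own parent, if none of its $j$-cells contains a kept point. Otherwise such a kept point is its parent. For the pairs, group $N$ by $(j+s)$-cells in each tree. Each group has $2^{O(s)}$ points.\qed
\end{proof}

\begin{lemma}\label{lem:window}
Let $X$ be $2^a$-separated, $|X|\le m\le n$ and $0\le b-a=O(\log m)$. In $O(m)$ time one can build a graph $G$ on $X$ with $O(m)$ edges, each of weight at most $2^b$, such that $d_G(x,y)\le4w(x,y)$ whenever $w(x,y)\le2^b$.
\end{lemma}

\begin{proof}
Treat each tree separately. Renumber the $b$-cells that meet $X$ using $1,\dots,m$. The key of $x$ is the number of its cell followed by its digits $b,\dots,a+1$. The keys are distinct and have $O(\log m)$ bits, so radix sort lists the points of each cell in depth-first order in $O(m)$ time. The lowest common ancestors of consecutive points and a stack then give the subtrees induced by $X$ in these cells.

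Each leaf represents itself, and each inner node inherits the representative of one child. Join the representatives of every child and its parent if they differ. In a tree attaining $w(x,y)$, the resulting path from $x$ to $y$ has weight at most $2w(x,y)(1+\frac12+\frac14+\cdots)$.\qed
\end{proof}

\section{Scaling and splitting a query}

An \emph{instance} is a set $X$ of terminals partitioned into \emph{groups} of size at least two. A solution must connect each group. A tree or forest query is brought to this form in $O(k)$ time by finding connected components.

Let $J$ be a set of edges on $X$. To \emph{move along $J$} is to replace each component of $(X,J)$ by one of its points, unite groups that now intersect, and discard one-point groups. A solution of either instance together with $J$ solves the other, so the optimum changes by at most $w(J)$. To \emph{snap at level $j$} is to move every terminal to its parent in a $j$-net. In this case $w(J)\le|X|2^j$.

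For $2\le m\le n$, an instance is \emph{$m$-normalized} if it is $1$-separated, has at most $m$ terminals, and satisfies $\OPT\le Cm$ for a known constant $C$. The next two theorems are proved in Appendix~\ref{app:moats}.

\begin{theorem}\label{thm:estimate}
For any instance with $m$ terminals, a number $U$ with $\OPT\le U\le1000\,\OPT$ can be computed in $O(m)$ time.
\end{theorem}

\begin{theorem}\label{thm:split}
In $O(m)$ time the groups of an $m$-normalized instance can be divided among instances $X_1,X_2,\dots$ so that
\[\sum_a\MST(X_a)=O(\OPT)\quad\text{and}\quad\sum_a\OPT(X_a)\le(1+\eps)\OPT.\]
\end{theorem}

\section{Light pseudospanners and approximation schemes}

\subsection{Construction and contraction}

Following~\cite{source}, we speak of a pseudospanner because the edge weights only approximate the distances. In Theorems~\ref{thm:spanner}--\ref{thm:contract}, $X$ is a $1$-separated set of at least two points and $M=\MST(X)$. In particular $|X|=O(M)$. The proofs are in Appendices~\ref{app:spanner} and~\ref{app:contract}.

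\begin{theorem}\label{thm:spanner}
In $O(M)$ time one can build a graph $H$ on $X$ with $d\le d_H\le(1+5\eta)d$ and $w(H)=O(M)$. Afterwards, for distinct $x,y\in X$, an $x$--$y$ walk in $H$ of weight at most $2d(x,y)$ can be listed in $O(d(x,y))$ time.
\end{theorem}

\begin{theorem}\label{thm:steiner}
In $O(M)$ time one can find a $1$-separated set $Y\supseteq X$ with $\MST(Y)=O(M)$ such that every instance on $X$ has a solution with vertices in $Y$ and length at most $(1+10\eps)\OPT+4|X|$.
\end{theorem}

\begin{theorem}\label{thm:contract}
Fix $\delta>0$. For the graph $H$ of Theorem~\ref{thm:spanner}, one can find in $O(M)$ time a set $Z\subseteq E(H)$ with $w(Z)\le\delta w(H)$ such that $H/Z$ has treewidth $O(1)$.
\end{theorem}

{\sc Steiner Forest} is NP-hard already for treewidth three~\cite{BHM}, so we need one more approximation step. It is proved in Appendix~\ref{app:dp}.

\begin{theorem}\label{thm:dp}
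Fix $\tau$ and $\delta>0$. Let $G$ be a connected graph of treewidth at most $\tau$ with nonnegative word-size integer weights, and let it have at most $m$ edges and $O(m)$ demand pairs. A Steiner forest of weight at most $\OPT+\delta w(G)$ can be found in $O(m)$ time, where $\OPT$ is the optimum in $G$.
\end{theorem}

\subsection{Applications in approximation}

\begin{proof}[of Theorem~\ref{thm:main}]
Consider a tree or forest query that yields a nonempty instance, with $m\le2k$ terminals. Compute $U$ by Theorem~\ref{thm:estimate}. Snap at the largest level $j$ with $m2^j\le\eps U/1000$, and take $2^j$ as the unit. Then $m\le\eps\OPT$ and $\OPT=O(m)$. The snapped instance is $m$-normalized, and its optimum is at most $(1+\eps)\OPT$.

Split it by Theorem~\ref{thm:split}. For each $X_a$ compute $Y_a$ by Theorem~\ref{thm:steiner} and the pseudospanner $H_a$ of $Y_a$. Then $\sum_aw(H_a)\le C'\OPT$ for a constant $C'$. Put $\delta=\eps/(2C')$, find $Z_a$ by Theorem~\ref{thm:contract}, and apply Theorem~\ref{thm:dp} to $H_a/Z_a$.

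These solutions, the sets $Z_a$ and the snapping edges together solve the query. Their length is at most
\[(1+5\eta)\big((1+10\eps)(1+\eps)^2\OPT+4m\big)+2\eps\OPT\le(1+21\eps)\OPT.\]
We return a spanning tree of each component that contains terminals. The time is $O(k+\sum_a\MST(X_a))=O(k)$.

For a {\sc TSP} query $S$, treat $S$ as one group, so that $\OPT=\smt(S)$ is at most the optimal tour length. Snap as above to get $X$, and build $H$ on $X$. Find $Z$ with $w(Z)\le\eps\OPT$. A shortest closed walk through all vertices of $H/Z$ is found in linear time by the standard dynamic program on a tree decomposition~\cite{Bod}, which records connectivity and degree parities. Add each edge of a spanning forest of $Z$ once or twice to make all degrees even, and add each snapping edge twice. Shortcutting an Euler tour gives ratio at most $1+5\eta+4\eps$.\qed
\end{proof}

\subsection{Optimality}\label{sec:lower}

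Reading a query takes $\Omega(k)$ time. Ratio $1$ with polynomial preprocessing and query time would imply $\mathrm{P}=\mathrm{NP}$, since the rectilinear Steiner tree problem is NP-hard~\cite{GJ} and can be restricted to the grid spanned by the terminals. The space bound is tight as well.

\begin{proposition}
A deterministic structure answering {\sc Steiner Tree} queries with any constant ratio $\alpha$ needs $\Omega(n\log n)$ bits, even for points on a line.
\end{proposition}

\begin{proof}
Place $V$ on the positions $1,\dots,n$ in any of the $n!$ ways and query all of $V$. The answer is a spanning tree of length at most $\alpha n$. A fixed tree is this short for at most $n2^{n-1}\binom{\lfloor\alpha n\rfloor}{n-1}=2^{O(n)}$ placements, because a placement is determined by the position of one vertex and the signed edge lengths. So $n!/2^{O(n)}$ different memory contents are needed.\qed
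\end{proof}

\appendix

\section{Moat growing --- definitions and proofs}\label{app:moats}

We use a discrete form of moat growing~\cite{AKR,GW} in which the two ends of an edge are treated separately, as in~\cite{Cole}. Deadlines come from~\cite{KLS}, and budgets from the prize-collecting clustering of~\cite{BHM}.

\subsection{The process}

Take an $m$-normalized instance. Let $G$ be given by Lemma~\ref{lem:window} with $a=0$ and the least $b\ge0$ such that $2^b\ge2Cm$. Put $\ell(e)=\lceil w(e)\rceil\le2w(e)$. Terminals $x,y$ with $d(x,y)\le\OPT$ are joined in $G$ by a path of $\ell$-length at most $8w(x,y)\le16d(x,y)$.

The process grows a forest in $G$, whose components are called \emph{clusters}. Each end of each edge has a counter, initially zero. In round $t=1,2,\dots$ every cluster is live or dead. Each live cluster makes a \emph{step}: it increments the counter at its own end of every edge $e$ that leaves it and has $\ell(e)\le t$. Then the edges $e$ with a counter equal to $\ell(e)$ are examined one by one, and those joining different clusters are added. The process stops at the first round with no live cluster. We use two rules.
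\begin{description}
\item[Deadlines.] Start with no edges. Each group picks a member $x$ and gets the deadline $\lceil33\max_yw(x,y)\rceil$, where $y$ ranges over the group. A cluster is live in round $t$ if it meets a group with deadline at least $t$.
\item[Budgets.] Start with a feasible forest $F_0\subseteq G$. Each component $A$ of $F_0$ gets $\lceil128/\eps\rceil\ell(A)$ tokens. A cluster is live if it holds a token. It spends one token per step, and merging clusters pool their tokens.
\end{description}
Under both rules, a cluster live in round $t+1$ contains a cluster live in round $t$.

A terminal \emph{retires} in the first round in which its cluster is dead. Terminals retiring in the same round and the same cluster form a \emph{class}. The output $F$ consists of the added edges that lie on a forest path between two members of a class. Let $\Sigma$ be the total number of steps. Fix an optimal solution, and call a step \emph{crossed} if some tree of that solution has terminals both inside and outside the cluster making the step.

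\begin{lemma}\label{lem:moat}
We have $\ell(F)\le2\Sigma$, and at most $128\,\OPT$ steps are crossed. Under the deadline rule $F$ is feasible and $\Sigma\le200\,\OPT$.
\end{lemma}

\begin{proof}
Each $e\in F$ leaves the stepping cluster in at least $\ell(e)$ steps. In any round, the edges of $F$ between clusters form a forest on the clusters. A dead cluster is a union of classes, so it is not a leaf of this forest. Hence the degrees of the live clusters sum to at most twice their number. Summing over the rounds gives $\ell(F)\le2\Sigma$.

Any edge $e$ leaves the stepping cluster in at most $4\ell(e)$ steps: for each end there are fewer than $\ell(e)$ such steps before round $\ell(e)$, and at most $\ell(e)$ from then on. The terminals of an optimal tree $T^*$ lie on a path of length at most $2d(T^*)$. They are therefore connected in $G$ by edges of total $\ell$-length at most $32d(T^*)$. This bounds the crossed steps.

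Under the deadline rule, the cluster of the chosen member $x$ of a group makes at most $32w(x,y)$ steps before it contains another member $y$. So the group is united by its deadline and lies in one class. In an uncrossed step of round $t$, the cluster contains all terminals of some $T^*$ that serves a group with deadline at least $t$. Thus $t\le68d(T^*)$, and the pair $(T^*,t)$ determines the step. Hence $\Sigma\le(128+68)\OPT$.\qed
\end{proof}

\subsection{Implementation}

\begin{lemma}\label{lem:impl}
If $\Sigma=O(m)$, the process can be run and $F$ computed in $O(m)$ time.
\end{lemma}

\begin{proof}
Each cluster has a pending list of edge ends and a growable circular array of lists. Position $s$ of the array holds the ends whose counters will be full after $s$ more steps. At the start of round $t$, the ends of the edges with $\ell(e)=t$ join the pending lists of their clusters. A live cluster extends its array to length $t$ and moves each pending end of an edge $e$ to position $\ell(e)$. It then removes the first list for examination and appends an empty one.

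The array already had length $t-1$, so $O(\Sigma)$ positions are created in total. When clusters merge, we concatenate their pending lists and merge the shorter array into the longer one, position by position. This is charged to the positions destroyed. Token counts, largest deadlines and lists of unretired terminals take constant time per merge or step. At the end, $F$ is found by marking the paths between consecutive members of each class, using lowest common ancestors and subtree sums.

There remain $O(m)$ union and find operations. We use table lookup on small sets, in the manner of~\cite{GT,Gus}. Let $g=\max(2,\lceil\log_2\log_2m\rceil)$, and call $e$ \emph{short} if $\ell(e)\le g$. In the graph of short edges, grow a breadth-first ball until the number of edges leaving it is at most $1/g$ times its size, counting vertices and inner edges. Remove the ball, call it a \emph{patch}, and repeat. A ball with $s\ge1$ layers has size at least $(1+1/g)^s$ and, by packing, at most $(gs)^{O(1)}$. So patches have $g^{O(1)}$ points, and $O(m/g)$ short edges join different patches.

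A partition of a patch is encoded in $g^{O(1)}$ bits. Tables built in $O(m)$ time thus support union, find and listing for clusters inside a patch. Larger clusters are kept in a standard union-find structure. Each terminal gets a pointer to an element of that structure when its cluster first ceases to lie in one patch.

A new element is needed only when two clusters lying inside two different patches merge. Short edges cause $O(m/g)$ such merges. So do the other edges of $F_0$, since $\ell(F_0)\le\Sigma$. Any remaining merge happens after round $g$ and takes some cluster that was live in round $g$ out of its patch for the first time. There are at most $\Sigma/g$ such clusters, as the number of live clusters never grows. Finally, $O(m)$ operations on $O(m/g)$ elements take $O(m\,\alpha(m,m/g))=O(m)$ time~\cite{Tar}.\qed
\end{proof}

\subsection{Estimating and splitting}

\begin{proof}[of Theorem~\ref{thm:estimate}]
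Suppose first that we know $U'$ with $\OPT\le U'\le10^5\OPT$. Snap at the largest level $j$ with $m2^j\le U'/10^5$, and take $2^j$ as the unit. The snapping edges weigh at most $\OPT$, and the new instance is $m$-normalized with optimum at most $2\OPT$. By Lemmas~\ref{lem:moat} and~\ref{lem:impl}, the deadline rule solves it in $O(m)$ time with weight at most $800\,\OPT$. Adding the weight of the snapping edges gives $U$.

We obtain $U'$ by recursion, the empty instance having estimate $0$. Choose one member of each group, and let $D\le2\OPT$ be the largest weight between a chosen member and another member of its group. Snap at the largest level $a$ with $m2^a\le D/4$. The edges $J_1$ used weigh at most $\OPT$. Every remaining terminal has another terminal within weight $2D$.

Apply Lemma~\ref{lem:window} with $2D\le2^b<4D$, and let $J_2$ contain a lightest edge at each terminal. The edge chosen at $x$ weighs at most $8$ times the distance from $x$ to its nearest terminal. These distances sum to at most twice the current optimum, as one sees by touring each optimal tree. So $w(J_2)\le32\,\OPT$.

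Moving along $J_2$ leaves at most $m/2$ terminals and optimum at most $34\,\OPT$. If $U''$ is the recursive estimate for that instance, then $U'=U''+w(J_1)+w(J_2)$, rounded up to a power of two, is as required. The time satisfies $T(m)\le T(m/2)+O(m)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:split}]
Obtain $F_0$ by the deadline rule, and then $F$ by the budget rule. Both runs make $O(\OPT)$ steps and take $O(m)$ time. Let the $X_a$ be the components of $F_0\cup F$. Lemma~\ref{lem:moat} gives $\sum_a\MST(X_a)=O(\OPT)$.

Call a component of $F_0$ \emph{exhausted} if all its tokens are spent in crossed steps. By Lemma~\ref{lem:moat}, the exhausted components have total length at most $\eps\OPT$.

Let $A,A'$ be unexhausted components that both contain terminals of an optimal tree $T^*$. A token of each is spent in an uncrossed step, say in rounds $t\le t'$. In round $t$ the cluster of $A$ contains all terminals of $T^*$, and hence contains $A'$. Neither component has retired, since both still have tokens. So they lie in one class and in one $X_a$. Assign $T^*$ to this $X_a$. Every instance $X_a$ is now solved by the trees assigned to it together with its exhausted components.\qed
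\end{proof}

\section{The pseudospanner and the Steiner points --- proofs}\label{app:spanner}

Let $N_0=X$, and let $N_i$ be an $i$-net of $N_{i-1}$. Following parents takes $x$ to its \emph{ancestor} $x_i\in N_i$ along edges of total weight at most $2^{i+1}$. Let $h$ be the least multiple of $10$ with $|N_h|=1$. Since $\MST(N_i)\le2M$, we have $2^h=O(M)$ and
\begin{equation}\label{eq:nets}
|N_i|=O(M/2^i)\qquad\text{for }i\le h+O(1).
\end{equation}
In particular, all the nets are built in $O(M)$ time. Put $c=\lceil100/\eta\rceil$.

\subsection{Proof of Theorem~\ref{thm:spanner}}

We run an approximate greedy algorithm~\cite{DN} on the net-tree spanner~\cite{GGN}. A related dynamic construction appears in~\cite{BCF}. Here the precision grows polynomially with the level. This makes the errors summable, and by~\eqref{eq:nets} it keeps the time linear.

A pair in $N_i$ with $w\le c2^i$ is a \emph{candidate}, and the least such $i$ is its \emph{level}. Parent edges are candidates. The $O(M)$ candidates are listed by Lemma~\ref{lem:net} and sorted by counting sort.

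Given $x\ne y$, let $i$ be least with $w(x_i,y_i)\le c2^i$. If $i=0$, then $xy$ is a candidate. Otherwise $d(x,y)\ge(c/4-2)2^i$, and the candidate walk through $x_i$ and $y_i$ has weight at most
\begin{equation}\label{eq:stretch}
(1+\eta)d(x,y)+9\cdot2^i\le(1+2\eta)d(x,y).
\end{equation}

\paragraph{Algorithm}
Stage $i\ge1$ treats the candidates with weight in $(2^{i-1},2^i]$, in nondecreasing order. Let
\[s(i)=\max\{0,\;i-\lceil2\log_2(i+c)\rceil\},\qquad V_i=N_{s(i)}.\]
Then $V_{i+1}\subseteq V_i$, and the candidates of stage $i$ have their ends in $V_i$. During the stage we keep a graph $K$ on $V_i$. It consists of the \emph{shortcuts} made by the previous stage and the edges accepted in this stage.

A candidate $xy$ is accepted into $H$ if $d_K(x,y)>(1+\eta)^2w(x,y)$. Otherwise we record a shortest $x$--$y$ path in $K$. At the end of the stage, each pair in $V_{i+1}$ with $d_K\le2^{i+3}$ gets a shortcut of weight $d_K$, and its path is recorded.

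\begin{lemma}\label{lem:K}
Throughout stage $i$, the current graphs satisfy $d_H\le d_K\le(1+\eta)d_H$ on $V_i$.
\end{lemma}

\begin{proof}
Each edge of $K$ stands for a walk in $H$ of equal weight, which gives the first inequality. We show by induction that $d_K\le\beta_id_H$, where $\beta_1=1$ and $\beta_{i+1}=\beta_i(1+16/(i+c)^2)$. Note that $\beta_i\le e^{16/c}\le1+\eta$. In stage $1$ we have $K=H$.

In stage $i+1$, split a shortest path of $H$ at the edges of that stage, all of which are in $K$. A remaining subpath, of weight $L$ say, has its ends in $V_{i+1}$ and consists of older edges of weight at most $2^i$. Cut it at no more than $L/2^i$ vertices into segments of weight at most $2^{i+1}$. Move each cut vertex to its ancestor in $V_{i+1}$. The parent edges involved were treated in earlier stages, so each move follows older edges of total weight at most $2^{i+3}/(i+c)^2$.

At the end of stage $i$, consecutive points of the resulting sequence were within $2^{i+2}$ in $H$, and so within $2^{i+3}$ in $K$. Hence they are equal or joined by a shortcut. These shortcuts weigh at most $\beta_i(1+16/(i+c)^2)L$ in total.\qed
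\end{proof}

\paragraph{Time and stretch}
Every search in stage $i$ can stop at distance $2^{i+3}$, and so meets $(i+1)^{O(1)}$ vertices and edges. By~\eqref{eq:nets}, the total time is $\sum_i(i+1)^{O(1)}M/2^i=O(M)$. By~\eqref{eq:stretch}, $d_H\le(1+\eta)^2(1+2\eta)d\le(1+5\eta)d$.

To list a walk, expand the recorded paths along the walk in~\eqref{eq:stretch}. We store a one-edge path as that edge itself, so every expansion branches. The time is then linear in the number of edges listed, which is at most their weight.

\paragraph{Weight}
Let $e$ be the last accepted edge of a cycle of $H$. It is a heaviest edge of the cycle, and by Lemma~\ref{lem:K} the rest of the cycle weighs more than $(1+\eta)w(e)$. Hence for every edge $f$ of $H$, every other path between its ends weighs more than $(1+\eta)w(f)$.

As in~\cite{FS}, it follows that $H$ is the greedy $(1+\eta)$-spanner of the metric $(X,d_H)$. Indeed, the greedy algorithm accepts each edge of $H$, and it rejects each other pair because a shortest path is already present. This metric has doubling constant $\lambda^{O(1)}$. The greedy $(1+\eta)$-spanner of a metric of doubling dimension $p$ weighs at most $\eta^{-O(p)}$ times its minimum spanning tree~\cite[Theorem~1]{BLW}. So $w(H)=O(M)$.\qed

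\subsection{Proof of Theorem~\ref{thm:steiner}}

Like Bartal and Gottlieb~\cite{BG}, we add Steiner points only where the terminals are far from collinear, and charge them to a potential.

Call $Q\subseteq N_i$ \emph{local at level $i$} if $2\le|Q|\le r$ and its $w$-diameter satisfies $\diam_w(Q)\le(8r/\eps)2^i$. Call it \emph{bent} if, in addition, its minimum spanning tree under $w$ weighs more than $(1+\eps)\diam_w(Q)$. There are $O(|N_i|)$ local sets at level $i$, and we examine them all. For each bent $Q$, take a pair attaining $\diam_w(Q)$ and a common ancestor $A$ of this pair with $\Gamma(A)=\diam_w(Q)$. Add the points of $\mathtt{near}(A)$. Let $Y$ be a $0$-net of the list consisting of $X$ followed by the added points. This takes $O(M)$ time.

\paragraph{Approximation}
Apply the Borchers--Du theorem to the terminals of each optimal tree. Let $Q$ be one of the resulting sets, with $d$-diameter $\Delta>0$. Let $i$ be the largest positive integer with $2^{i+1}\le\eps\Delta/r$, or $0$ if there is none. Joining the points of $Q$ to their ancestors in $N_i$ costs at most $\eps\smt(Q)$. The set $Q'$ of these ancestors is local at level $i$, and $\smt(Q')\le(1+\eps)\smt(Q)$.

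If $Q'$ is not bent, use its spanning tree. If it is bent, take an optimal Steiner tree of $Q'$ with at most $2r$ edges. It lies within distance $r\Gamma(A)$ of a leaf of $A$, so moving its Steiner points into $\mathtt{near}(A)$ costs at most $4\eps\Gamma(A)$. In both cases $Q'$ is connected at cost at most $(1+5\eps)\smt(Q')$. The total is at most $(1+10\eps)\OPT$. After shortcutting, this solution has fewer than $2|X|$ edges, so moving its vertices into $Y$ costs at most $4|X|$.

\paragraph{Weight}
Let $n_i$ count the bent sets at level $i$. It suffices to show that $\sum_in_i2^i=O(M)$. Regard the pseudospanner $H$ of $X$ as a continuous space in which edges are segments. Let $\Phi(t)$ be the infimum of the sum of diameters over finite covers of this space by sets of diameter at most $t$. Then $\Phi$ is nonincreasing and $0\le\Phi\le w(H)$.

Let $Q$ be bent at level $i$. Let $P$ be a shortest path between two points of $Q$ that are farthest apart in $H$. Let $q\in Q$ be farthest from $P$, and let $P'$ be a shortest path from $q$ to $P$. Visiting the points of $Q$ in the order of their nearest points on $P$ gives a spanning tree of weight at most $(1+\eta)(|P|+2r|P'|)$. Since $|P|\le(1+5\eta)\diam_w(Q)$ and $\diam_w(Q)>2^i$, we get
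\[|P'|\ge\kappa2^i,\qquad\text{where }\kappa=\eps/(4r).\]

The set $W_Q=P\cup P'$ has diameter at most $|P|+|P'|/2$. Indeed, two of its points that are not both on $P$ lie on a closed walk that starts at an end of $P$, follows $P$ and $P'$ to $q$, and returns by a shortest path. This walk has length at most $2|P|+|P'|$.

Take a cover by sets of diameter at most $t=\kappa2^i/12$. The sets meeting $P$ have total diameter at least $|P|$. Those meeting $P'$ at distance more than $t$ from $P$ are different sets, with total diameter at least $|P'|-t$. Replace all sets meeting $W_Q$ by their union, whose diameter is at most $|P|+|P'|/2+2t$. This saves at least $|P'|/2-3t\ge\kappa2^i/4$.

By packing, $\Omega(n_i)$ of the sets $W_Q$ are pairwise more than $t$ apart, and their savings add up. The new sets have diameter at most $C_12^i$ for a constant $C_1$. Hence
\[n_i2^i=O\big(\Phi(\kappa2^i/12)-\Phi(C_12^i)\big).\]
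Each number lies in $O(1)$ of the intervals $[\kappa2^i/12,\,C_12^i]$, so the sum over $i$ is $O(w(H))=O(M)$.\qed

\section{Contraction to bounded treewidth}\label{app:contract}

We prove Theorem~\ref{thm:contract} by cutting out dense balls, an idea from~\cite{BGK}. We keep the notation of Appendix~\ref{app:spanner}. Let $q$ be a large constant chosen below, and put $\rho_i=100c\,2^i$. Here $C$ denotes various constants \emph{independent of $q$}.

\subsection{Algorithm}

We maintain a graph $R$, initially $H$, whose edges are divided into \emph{items}. An item of level $j$ is a star with centre in $N_j$, and its \emph{mass} is $2^j$. Its leaves lie within distance $10\rho_j$ of the centre, and those outside $N_j$ lie within $4\rho_j$. Initially each edge of $H$ is an item of its own level, so the total mass is at most $w(H)$. An item may lose edges, but it keeps its mass until it is discarded.

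There are stages $i=0,10,\dots,h$, and stage $i$ creates items of level $i$. In stage $i$, the items of level below $i$ and their edges are called \emph{small}. A small item has radius at most $\rho_i/100$. The \emph{list} of $x\in N_i$ contains the undiscarded small items whose centres have ancestor $x$. The lists are obtained from those of the previous stage by concatenation and by adding the items that have just become small.

For each $x\in N_i$ whose list has mass above $q2^i$, we perform a \emph{cut}.
\begin{enumerate}
\item Let $L$ be the graph of the small edges both of whose ends $v$ satisfy $w(x,v)\le4\rho_i$. Call $v$ \emph{inner} if $w(x,v)\le\rho_i$, and \emph{outer} if $w(x,v)>3\rho_i$.
\item Find a smallest vertex set meeting all inner--outer paths in $L$. Add to it all $v\in N_i$ with $w(x,v)\le10\rho_i$, and call the result $P$.
\item Let $I$ be the set of vertices reachable from inner vertices in $L-P$. Delete $I$ from $R$ and discard the items in the list of $x$. Add the star from $x$ to $P\setminus\{x\}$ as an item of level $i$.
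\item For each edge of a minimum spanning tree of $P$ under $w$, add to $Z$ the walk in $H$ given by Theorem~\ref{thm:spanner}.
\end{enumerate}

The set $I$ has no outer vertex and no point of $N_i$. Every neighbour of a vertex $v\in I$ lies in $I\cup P$. Indeed, a small edge at $v$ belongs to $L$. Any other edge at $v$ belongs to a star created in this stage, whose centre is within $7\rho_i$ of $x$ and hence in $P$. The discarded items have only inner vertices. Thus all edges removed by the cut have both ends in $I\cup P$.

\subsection{Analysis}

\begin{lemma}\label{lem:sep}
At any moment of stage $i$, every list has mass at most $Cq2^i$. Moreover, for every $y\in V$, some set of at most $Cq$ vertices meets all paths of small edges from $B(y,\rho_i)$ to the complement of $B(y,2\rho_i)$.
\end{lemma}

\begin{proof}
A list is made of at most $C$ lists of the previous stage, each left with mass at most $q2^{i-10}$, and at most $C$ further items. Hence the small items centred in $B(y,3\rho_i)$ have total mass at most $Cq2^i$. A sphere around $y$ with uniformly random radius in $[\rho_i,2\rho_i]$ splits an item of level $j$ with probability at most $20\cdot2^{j-i}$. So some radius splits at most $Cq$ small items. Take their centres.\qed
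\end{proof}

\paragraph{Weight and time}
Inner vertices lie in $B(x,\rho_i)$ and outer vertices lie outside $B(x,2\rho_i)$, so $|P|\le Cq$. A cut in stage $i$ lowers the total mass by at least $(q-1)2^i$. Therefore
\[\sum_{\text{cuts}}2^i\le w(H)/(q-1).\]
For $\theta>0$, connect $P$ through a maximal subset with pairwise distances above $\theta2^i$. This shows that the cut adds weight at most $(C\theta q+C_\theta)2^i$ to $Z$, with $C_\theta$ independent of $q$. Choosing first $\theta$ small and then $q$ large gives $w(Z)\le\delta w(H)$.

The graph $L$ is collected from $O(1)$ lists. Every item has mass at least $1$ and at most $Cq$ edges, so these lists contain $O(2^i)$ edges. Step 2 needs at most $Cq$ augmenting paths. A cut thus takes $O(2^i)$ time, and the total is $O(M)$.

\paragraph{Treewidth}
Let $[v]$ be the vertex of $H/Z$ containing $v$, for the final set $Z$. In a cut at $x$, all of $P$ lies in $[x]$.

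\begin{lemma}\label{lem:lift}
At any moment, let $u,v$ be vertices of $R$, and let $\pi$ be a path from $[u]$ to $[v]$ in $H/Z$, possibly trivial. Then $R$ has a $u$--$v$ walk such that $[z]$ lies on $\pi$ for each of its vertices $z$.
\end{lemma}

\begin{proof}
This holds when $R=H$, since $Z\subseteq E(H)$. Suppose that $u$ and $v$ survive a cut at $x$. Each maximal subwalk of removed edges has both ends in $P$, and can be replaced by edges of the new star through $x$.\qed
\end{proof}

Suppose that $u\in I$, that $v$ survives the cut, and that $[u]=[v]$. Just before the cut, Lemma~\ref{lem:lift} gives a $u$--$v$ walk inside $[u]$. It passes through $P$, so $[u]=[x]$. Hence the image in $H/Z$ of the removed edges meets the image of the remaining graph only in $[x]$. The new star becomes a set of loops. Gluing two graphs at one vertex gives treewidth equal to the larger of the two, so it suffices to treat the image of each removed part and of the final $R$.

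The vertices of such an image are represented by points that, for some stage $i$, are present at the start of that stage and form a set of diameter $O(2^i)$. A graph of treewidth $t$ has a \emph{well-linked} set of at least $t$ vertices, meaning that any two of its subsets of equal size are joined by that many vertex-disjoint paths~\cite{Reed}. Let $W$ consist of the representatives of a well-linked set of the image. We show that $|W|=O(q)$.

At the start of a stage $j\le i$, every edge that is not small has both ends in $N_j$. Adding $N_j\cap B(y,2\rho_j)$ to the set of Lemma~\ref{lem:sep} gives at most $s=Cq$ vertices that separate $B(y,\rho_j)$ from the complement of $B(y,2\rho_j)$ in $R$. By Lemma~\ref{lem:lift} and well-linkedness,
\[|W\cap B(y,\rho_j)|>s\quad\Longrightarrow\quad|W\setminus B(y,2\rho_j)|\le s.\]

Take the first stage $j\le i$ in which the left side holds for some $y$. If there is none, cover $W$ by $O(1)$ balls of radius $\rho_i$ to get $|W|=O(s)$. Otherwise $B(y,2\rho_j)$ contains $O(s)$ points of $W$. For $j=0$ this follows from packing, and for $j>0$ from a cover by $O(1)$ balls of radius $\rho_{j-10}$. Again $|W|=O(s)$. This proves Theorem~\ref{thm:contract}.\qed

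\section{Steiner Forest in bounded treewidth --- algorithm details}\label{app:dp}

We prove Theorem~\ref{thm:dp}. We first strengthen the demands, at small cost, until few of them cross each part of a decomposition, and then solve the problem exactly. The use of a small number of distance scales per part is inspired by~\cite{EKM}.

\subsection{Decomposition}

Remove loops, and keep only the lightest of any parallel edges. Compute in linear time a tree decomposition of width at most $\tau$~\cite{Bod}, with $O(m)$ bags and maximum degree three. Replace each vertex by one copy per bag, and join copies in adjacent bags by edges of weight zero. Place each original edge inside one bag and each terminal on one copy. We call this equivalent graph $G$ again. Its vertices are partitioned by the bags.

Frederickson~\cite{Fred} computes in linear time, for an $N$-node tree of maximum degree three, partitions $\mathcal B_0,\mathcal B_1,\dots$ that lead from singletons to a single part. Each part is left by at most three tree edges, each part of $\mathcal B_{i+1}$ is the union of one or two \emph{children} in $\mathcal B_i$, and $|\mathcal B_i|\le(5/6)^iN$. We apply this to the decomposition tree and view the parts as vertex sets of $G$. At most $b=3(\tau+1)$ edges of $G$ leave a part.

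Fix a walk around a spanning tree of $G$, of weight at most $2w(G)$, and assign each terminal one position on it. The two traversals of an edge are treated as different steps. The positions in a part $B$ form at most $b+1$ maximal intervals, called \emph{runs}. Let $\omega(B)$ be their total weight. A terminal of $B$ is \emph{open} in $B$ if it has a demand partner outside $B$.

\subsection{Strengthening the demands}

Each part gets a family of \emph{bundles}, which are sets of its terminals. The bundles span disjoint intervals, each inside a run. Each contains an open terminal, and together they contain all open terminals. In $\mathcal B_0$ the bundles are the single open terminals.

Let $q$ be a large constant. For $i=1,2,\dots$ and $B\in\mathcal B_i$, proceed as follows.
\begin{enumerate}
\item Take the bundles of the children, and drop those with no terminal open in $B$. A \emph{gap} is the interval between two consecutive bundles of a run. Its weight is the weight of its unmarked steps. Initially no step is marked.
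\item Let $\theta_0=\omega(B)/(qi^2)$. Let $\theta_B$ be the largest number $\theta=2^j\theta_0$, $j\ge1$, such that at least $q$ gaps have weight in $(\theta/2,\theta]$. If there is none, let $\theta_B=\theta_0$.
\item \emph{Close} every gap of weight at most $\theta_B$: mark its steps and unite the bundles at its ends.
\end{enumerate}
Fewer than $q$ gaps remain in each of $O(\log(qi^2))$ weight ranges. So $B$ has $O(\log(i+1))$ bundles.

\begin{lemma}\label{lem:bundle}
For $q$ large enough, some feasible solution of weight at most $\OPT+\delta w(G)$ connects every bundle of every part.
\end{lemma}

\begin{proof}
Start with an optimal solution and treat the parts in order, maintaining that the ends of every closed gap are connected. Each bundle retained in step 1 is connected and has an open terminal. Its component therefore contains an edge leaving $B$, so these bundles lie in at most $b$ components.

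While a gap closed at $B$ has its ends in different components, add the edges of its previously unmarked steps. This connects its ends. Indeed, these ends have belonged to bundles at every earlier level, so neither is interior to an older closed gap. Thus the previously marked steps of the gap are covered by older closed gaps inside it, which are nested or internally disjoint and have connected ends. At most $b$ additions are made for $B$, each of weight at most $\theta_B$.

If $\theta_B>\theta_0$, then at least $q\theta_B/2$ weight is newly marked at $B$. Also $\sum_{B\in\mathcal B_i}\omega(B)\le2w(G)$. Hence
\[\sum_B\theta_B\le\frac{4w(G)}q+\sum_{i\ge1}\frac{2w(G)}{qi^2}\le\frac{8w(G)}q,\]
and $q\ge8b/\delta$ suffices.\qed
\end{proof}

Each bundle has a representative terminal, inherited from one of the bundles that form it. We define \emph{new demands}, each attached to a part.
\begin{itemize}
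\item A gap closed at $B$ gives $B$ the pair of representatives of the two child bundles at its ends.
\item An original demand inside a bag stays with that bag.
\item Any other original demand goes to the lowest part containing both its ends. It is replaced by the pair of representatives of the child bundles containing these ends.
\end{itemize}
A solution satisfies the new demands exactly when it satisfies the old ones and connects every bundle. By Lemma~\ref{lem:bundle}, it suffices to solve the new instance optimally.

The construction takes linear time. Each run stores its bundles in order, with the unmarked weights between them and at its two ends. The lowest part containing a demand is a lowest common ancestor. Each bundle stores the highest level of such a part over the demands of its terminals, which tells when to drop it. A part of $\mathcal B_i$ is then processed in time polynomial in $\log(i+2)$. The bundles of all parts form a forest with $O(m)$ nodes, each parent being one level above its children. One depth-first search finds the bundles needed for all original demands. Duplicate new demands are removed by radix sort.

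\subsection{Dynamic program}

A vertex of $B$ is \emph{visible} if it is incident with an edge leaving $B$ or represents a bundle of $B$. For an edge set $F$ of $G[B]$, let $F^+$ be $F$ together with an edge for each new demand attached to $B$ or to a descendant of $B$. Call $F$ \emph{admissible} if each component of $(B,F)$ without a visible vertex is also a component of $(B,F^+)$. The \emph{state} of $F$ is the pair of partitions of the visible vertices induced by $F$ and by $F^+$. For each state we compute the least weight of an admissible set, with back pointers.

Bags are handled by enumeration. In a higher part, all visible vertices and all ends of attached demands are visible in the children. Hence an admissible set restricts to admissible sets in the children. Conversely, the states of the children and the choice among the at most $b$ edges between them determine whether the union is admissible, and determine its state. The last part has no visible vertex, so there admissibility means feasibility.

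A part of $\mathcal B_i$ has $O(\log(i+2))$ visible vertices, so the total time is
\[\sum_{i\ge0}O\big((5/6)^im\big)\cdot2^{O(\log^2(i+2))}=O(m).\]
This proves Theorem~\ref{thm:dp}.\qed

\end{document}
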